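\documentclass[11pt,oneside]{amsart}
\usepackage[width=5.5in,height=8.8in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\title[The Complexity of the Connectedness Relation]{The Complexity of the Connectedness Relation in the Plane and in Polish Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PI}{\boldsymbol{\Pi}^1_2}
\newcommand{\SI}{\boldsymbol{\Sigma}^1_2}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\sloppy
\begin{abstract}
We show that the relation of lying in the same connected component of a Polish space is $\PI$ and has either countably many or perfectly many classes. The bound $\PI$ is attained on a Polish subspace of the plane, although arc-connectedness is Borel on every such subspace. Up to Borel bireducibility, all of these relations occur in $\R^3$, but not all of them occur in $\R^2$.
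\end{abstract}
\maketitle

\section{Introduction}
The connectedness relation $\sim_X$ on a topological space $X$ is given by
$$x\sim_X y \text{ iff some connected subset of } X \text{ contains } x \text{ and } y.$$
Its classes are the components of $X$, and they are closed. When $X$ is compact and metrizable, the relation itself is closed. For a general Polish space, the definition only shows that $\sim_X$ is $\boldsymbol{\Sigma}^1_3$.

Several finer relations are better understood. Becker \cite{becker} realized every analytic equivalence relation on $2^\N$ through the arc components of a compact subset of $\R^3$. In particular, such a set may have uncountably many arc components without having perfectly many. The plane behaves differently. On a Polish subspace of $\R^2$, arc-connectedness is Borel by a theorem of Debs and Saint Raymond \cite{dsr24}, and Uyar \cite{uyar} proved that it is essentially hyperfinite. Hevessy, Uyar and Vejnar \cite{huv} extended this study to connectedness by continua and by chains of small continua.

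Here we treat connectedness itself, and we find that both phenomena are reversed. In every dimension, components are easier to count than arc components. We will prove in ZFC that every Polish space, and indeed every analytic set, has either countably many or perfectly many components, and that its connectedness relation is $\PI$ (Theorem \ref{upper}).

Planarity, on the other hand, does not lower the descriptive complexity at all. We construct a Polish subspace $H\subseteq\R^2$ for which $\sim_H$ is $\PI$-complete, although the three relations of \cite{huv} are all the identity relation on $H$. The connected closed subsets of $H$ also form a $\PI$-complete set (Theorem \ref{lower}).

Planarity is still detected by Borel reducibility. The connectedness relation of any Polish space is Borel bireducible with that of a Polish subspace of $\R^3$, but it need not be Borel reducible to that of any subset of $\R^2$. The obstruction is a triod whose three legs are never present at the same time (Theorem \ref{trees}).

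\textbf{Related Work.} The closest earlier work is that of Debs and Saint Raymond \cite{dsr20}, who showed that the connected closed subsets of a Polish subspace of $\R^3$ can form a $\PI$-complete set. To our knowledge, the planar case was open. For arc-connected compact sets, the dimension does matter: they form a $\PI$-complete set in $\R^3$ by a theorem of Ajtai and Becker \cite[Theorem 37.11]{kechris}, but not in $\R^2$ \cite{dsrarc}. Our planar example combines the idea behind the connected punctiform graphs of Kuratowski and Sierpi\'nski \cite{ks} with the embeddings of arc-like continua due to Roberts \cite{roberts} and Bing \cite{bing}. Forcing was used to count the classes of equivalence relations with simple classes by Stern \cite{stern}.

\section{Projective Equivalence Relations}

This section collects the descriptive set theory that we need. Undefined notions can be found in \cite{kechris} and \cite{jech}.

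A subset of a Polish space is $\SI$ if it is a projection of a coanalytic set, and it is $\PI$ if its complement is $\SI$. Thus, for every $\PI$ set $A\subseteq 2^\N$, there is a $G_\delta$ set $S\subseteq(2^\N)^3$ such that
\begin{equation}\label{normal}
c\in A \text{ iff } \forall u\in 2^\N\ \exists v\in 2^\N\ (c,u,v)\in S.
\end{equation}
A $\PI$ set is $\PI$-\textit{complete} if every $\PI$ subset of $2^\N$ is a continuous preimage of it. For subsets of the Effros Borel space of closed sets, we use Borel preimages instead.

Let $E$ and $F$ be equivalence relations on separable metrizable spaces $X$ and $Y$. We write $E\leq_BF$ if some Borel map $f:X\to Y$ satisfies $xEy\Leftrightarrow f(x)Ff(y)$ for all $x,y\in X$. The relation $E$ is \textit{smooth} if it is Borel reducible to the identity relation on $2^\N$. It has \textit{perfectly many classes} if $X$ contains a Cantor set of pairwise inequivalent points.

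The first part of the next theorem is due to Shoenfield \cite[Theorem 25.20]{jech}. The second holds in any extension satisfying $\mathrm{MA}+\neg\mathrm{CH}$, by Martin and Solovay \cite{ms}.

\begin{theorem}\label{forcing}
A $\Sigma^1_2$ statement with real parameters has the same truth value in the universe and in all of its forcing extensions. There is a forcing extension in which all $\SI$ subsets of Polish spaces have the Baire property.
\end{theorem}

For a $\PI$ relation, having perfectly many classes is not on its face a $\Sigma^1_2$ statement. To apply Theorem \ref{forcing}, we will need continuous witnesses of inequivalence. Let $\Omega=\{(u,v)\in 2^\N\times 2^\N:u\neq v\}$.

\begin{lemma}\label{witness}
Assume that all $\SI$ sets have the Baire property. Let $F$ and $W$ be non-empty Polish spaces and let $R\subseteq F^2\times W$ be coanalytic. Suppose that $$E=\{(a,b)\in F^2:\forall w\ (a,b,w)\notin R\}$$ is an equivalence relation with nowhere dense classes. Then there are continuous maps $g:2^\N\to F$ and $h:\Omega\to W$ with $(g(u),g(v),h(u,v))\in R$ for all $(u,v)\in\Omega$.
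\end{lemma}
\begin{proof}
The set $E$ has the Baire property, so it is meager by the Kuratowski--Ulam Theorem. By the Novikov--Kond\^o Theorem \cite[Theorem 36.14]{kechris}, there is a function $h_0:F^2\setminus E\to W$ whose graph is a coanalytic subset of $R$. Preimages of open sets under $h_0$ are $\SI$. Hence $h_0$ is Baire measurable, and its restriction to some comeager set $G\subseteq F^2\setminus E$ is continuous.

The space $F$ has no isolated points, since the classes are nowhere dense. Mycielski's Theorem \cite[Theorem 19.1]{kechris} now gives an embedding $g:2^\N\to F$ with $(g(u),g(v))\in G$ whenever $u\neq v$. Put $h(u,v)=h_0(g(u),g(v))$.
\end{proof}

The following diagonal argument will be used in the last section.

\begin{lemma}\label{three}
There are pairwise disjoint $\PI$ sets $A_1,A_2,A_3\subseteq 2^\N$ such that any analytic sets $B_1\supseteq A_1$, $B_2\supseteq A_2$, $B_3\supseteq A_3$ have a common point.
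\end{lemma}
\begin{proof}
Take analytic sets $U_1,U_2,U_3\subseteq 2^\N\times 2^\N$ such that every triple of analytic subsets of $2^\N$ is the triple of their sections at some $c$. Put $c$ in $A_e$ if $e$ is the least index with $(c,c)\notin U_e$. These sets are disjoint Boolean combinations of analytic sets. Suppose that $B_e=(U_e)_c\supseteq A_e$ for each $e$. If $c\in A_e$, then $c\notin B_e$, which is impossible. So $c$ lies in no $A_e$, and this means that it lies in every $B_e$.
\end{proof}

\section{Upper Bound}

Throughout this section, $X$ is a non-empty analytic subset of the Hilbert cube $\I^\N$, where $\I=[0,1]$. Every non-empty Polish space is homeomorphic to such a set. We fix a continuous map $f:\N^\N\to\I^\N$ with range $X$. We shall code the classical process of reaching a component by removing relatively clopen sets transfinitely often.

A \textit{scheme} consists of a well-ordering $\prec$ of $\N$ and open sets $U_n,V_n\subseteq\I^\N$ such that, for every $n$, each point of $$X\setminus\bigcup_{m\prec n}U_m$$ lies in exactly one of $U_n$ and $V_n$. The scheme \textit{separates} $x$ from $y$ if $x\notin\bigcup_nU_n$ and $y\in\bigcup_nU_n$.

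\begin{proposition}\label{scheme}
For $x,y\in X$, we have $x\not\sim_Xy$ if and only if some scheme separates $x$ from $y$.
\end{proposition}
\begin{proof}
$(\leftarrow)$ Let $Q\subseteq X$ be connected with $x\in Q$. If $Q$ misses $U_m$ for all $m\prec n$, then $Q\cap U_n$ is clopen in $Q$. It does not contain $x$, so it is empty. By induction along $\prec$, the set $Q$ misses every $U_n$, and so $y\notin Q$.

$(\rightarrow)$ Put $X_0=X$. If $X_\alpha$ is disconnected, obtain $X_{\alpha+1}$ by removing a non-empty relatively clopen set that does not contain $x$. Take intersections at limit stages. A strictly decreasing well-ordered sequence of closed subsets of $X$ is countable, so we reach a connected set $X_\theta\ni x$ for some $\theta<\omega_1$. Then $y\notin X_\theta$.

For $\alpha<\theta$, choose open sets $U_\alpha$ and $V_\alpha$ whose traces on $X_\alpha$ are $X_\alpha\setminus X_{\alpha+1}$ and $X_{\alpha+1}$, respectively. For $\theta\leq\alpha<\theta+\omega$, let $U_\alpha=\emptyset$ and $V_\alpha=\I^\N$. Enumerating $\theta+\omega$ by $\N$ gives the required scheme.
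\end{proof}

We code an open set by a set of indices of basic open sets, so that schemes are coded by points of the Polish space $W=2^{\N\times\N}\times(2^\N\times2^\N)^\N$. Being a well-ordering is a coanalytic condition. The remaining requirement on a scheme says that a Borel condition holds at $f(a)$ for every $a\in\N^\N$. Therefore the codes of schemes form a coanalytic set, and
$$R=\{(a,b,w):w\text{ codes a scheme that separates }f(a)\text{ from }f(b)\}$$
is defined by a $\Pi^1_1$ formula whose only parameter is a code for $f$.

\begin{theorem}\label{upper}
Let $X$ be a Polish space or, more generally, an analytic subset of one.
\begin{enumerate}[(a)]
\item The relation $\sim_X$ is $\PI$.
\item Either $X$ has countably many components, or $X$ contains a Cantor set that meets every component in at most one point.
\item Every Borel equivalence relation on a Polish space that is Borel reducible to $\sim_X$ is smooth.
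\end{enumerate}
\end{theorem}
\begin{proof}
(a) By Proposition \ref{scheme}, the relation $\sim_X$ is obtained from the analytic set $X^2$ by removing a $\SI$ set.

(b) Suppose that $X$ has uncountably many components. For $s\in\N^{<\N}$, let $N_s$ be the set of extensions of $s$ in $\N^\N$. Let $T$ be the tree of all $s$ such that $f(N_s)$ meets uncountably many components, and let $[T]$ be its set of branches. The set $f(\N^\N\setminus[T])$ meets only countably many components. Hence $f(N_s\cap[T])$ meets uncountably many for each $s\in T$, and in particular
\begin{equation}\label{hyp}
\forall s\in T\ \exists a,b\in N_s\cap[T]\ \exists w\ (a,b,w)\in R.
\end{equation}
We claim that
\begin{equation}\label{conc}
\exists g\in C(2^\N,\N^\N)\ \exists h\in C(\Omega,W)\ \forall (u,v)\in\Omega\ (g(u),g(v),h(u,v))\in R.
\end{equation}
As $\Omega$ is a countable disjoint union of compact open sets, $C(\Omega,W)$ is a Polish space with continuous evaluation. So (\ref{hyp}) and (\ref{conc}) are both $\Sigma^1_2$ statements about $T$ and the code for $f$.

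Pass to a forcing extension in which all $\SI$ sets have the Baire property. By Theorem \ref{forcing}, (\ref{hyp}) still holds. The code for $f$ still defines a continuous map on $\N^\N$, since this is a $\Pi^1_1$ property of the code. Apply Proposition \ref{scheme} inside the extension to the range of this map. It shows that $$\{(a,b)\in[T]^2:\forall w\ (a,b,w)\notin R\}$$ is an equivalence relation with closed classes. By (\ref{hyp}), these classes have empty interior in $[T]$. Lemma \ref{witness} gives (\ref{conc}) in the extension, and Theorem \ref{forcing} brings it back to the original universe.

Now $f\circ g$ is a continuous map on $2^\N$ that sends distinct points into distinct components. Its range is the required Cantor set.

(c) Otherwise, the dichotomy of Harrington, Kechris and Louveau \cite{hkl} gives a Borel reduction $r$ of the eventual equality relation $E_0$ on $2^\N$ to $\sim_X$. The restriction of $r$ to some $E_0$-invariant dense $G_\delta$ set $G$ is continuous. As components are closed, each $E_0$-class in $G$ is then both closed and dense in $G$. This is absurd, because $G$ is uncountable.
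\end{proof}

Part (b) cannot be proved in ZFC for coanalytic sets. Indeed, if $V=L$, then $2^\N$ has an uncountable coanalytic subset that contains no Cantor set.

\section{Lower Bound}

We first build a continuum $P$ with a map onto $\I$ such that every subset of $P$ meeting all the fibers is connected. The two quantifiers in (\ref{normal}) will then say that every fiber is met. Finally, we place a Cantor set of copies of $P$ in the plane.

Choose pairwise disjoint Cantor sets $D_k\subseteq(0,1)$, $k\in\N$, consisting of irrationals, so that every non-degenerate subinterval of $\I$ contains one of them. Let $D=\bigcup_kD_k$ and let $$\varphi_k(t)=\sin\frac{1}{\dist(t,D_k)}\qquad\text{for }t\in\I\setminus D_k.$$ We define the compact set
$$P=\{(t,y)\in\I\times[-1,1]^\N: y_k=\varphi_k(t)\text{ whenever }t\notin D_k\}$$
and write $p(t,y)=t$. We say that the point $(t,y)$ lies \textit{over} $t$.

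\textbf{Observations.} Over a point $t\notin D$, there is a single point $\gamma(t)$ of $P$. Every $\varphi_k$ is continuous at $t$, so the sets $p^{-1}((t-\delta,t+\delta))$ form a neighborhood base at $\gamma(t)$.

Over a point $t\in D_k$, there is an arc, parametrized by the coordinate $y_k$. Every $\varphi_j$ with $j\neq k$ is continuous at $t$, so the sets
\begin{equation}\label{base}
\{(s,y)\in P:|s-t|<\delta\text{ and }|y_k-z_k|<\delta\}
\end{equation}
form a neighborhood base at each point $(t,z)$ of this arc.

The function $\varphi_k$ takes all values in $[-1,1]$ on any open interval that misses $D_k$ and has an endpoint in $D_k$. As $D$ is meager, each set (\ref{base}) therefore contains a point $\gamma(s)$. So $\gamma(\I\setminus D)$ is dense in $P$.

\begin{proposition}\label{connected}
Let $Z\subseteq P$. If $p(Z)$ is a closed interval with rational endpoints, then $Z$ is connected.
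\end{proposition}
\begin{proof}
Let $J=p(Z)$, and assume that $Z$ is the disjoint union of non-empty relatively open sets $Z_0$ and $Z_1$. Call a subset of $J$ \textit{pure} if the points of $Z$ over it all lie in $Z_0$ or all lie in $Z_1$. Let $M$ be the closed set of points having no pure neighborhood in $J$. Off $M$, the index of the set containing the fiber of $Z$ is well defined and locally constant. So every interval that misses $M$ is pure, and in particular $M\neq\emptyset$.

By the first observation, $M\subseteq D$. Hence $M$ misses the endpoints of $J$. By the Baire Category Theorem, there are $k$ and an open interval $J'\subseteq J$ with $\emptyset\neq M\cap J'\subseteq D_k$.

Consider any point $x=(t,z)\in Z_i$ with $t\in J'\cap D_k$. Choose $\delta$ so small that $J_x=(t-\delta,t+\delta)$ is contained in $J'$ and the set (\ref{base}) misses $Z_{1-i}$. Let $G$ be a component of $J_x\setminus D_k$. Then $G$ misses $M$, so it is pure. It also has an endpoint in $D_k$, so $\varphi_k(s)=z_k$ for some $s\in G$. The points of $Z$ over $s$ lie in (\ref{base}), and hence in $Z_i$. Thus all points of $Z$ over $J_x\setminus D_k$ lie in $Z_i$.

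Now take $t\in M\cap J'$ and a point $x\in Z$ over $t$, say $x\in Z_0$. If some $x'\in Z_1$ lay over a point of $J_x\cap D_k$, then the points of $Z$ over the non-empty set $(J_x\cap J_{x'})\setminus D_k$ would lie in both $Z_0$ and $Z_1$. So $J_x$ is pure, which contradicts $t\in M$.
\end{proof}

In particular, $P$ is a continuum. Recall that a continuum is \textit{arc-like} if, for every $\varepsilon>0$, it has a continuous map onto an arc whose fibers have diameter at most $\varepsilon$. A non-degenerate continuum is arc-like if and only if it is an inverse limit of arcs, and every arc-like continuum embeds in $\R^2$ (see \cite{bing} and \cite[Theorems 12.19 and 12.20]{nadler}).

\begin{proposition}\label{planar}
The space $2^\N\times P$ embeds in $\R^2$.
\end{proposition}
\begin{proof}
We first check that $P$ is arc-like. We use the metric $|t-t'|+\sum_k2^{-k}|y_k-y'_k|$. Given $\varepsilon>0$, fix $n$ with $\sum_{k>n}2^{1-k}<\varepsilon/2$.

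Cover $D_0\cup\dots\cup D_n$ by finitely many disjoint short intervals $[a_i,b_i]\subseteq(0,1)$, each of which meets exactly one of these sets, say $D_{k(i)}$. We can arrange that $$\varphi_{k(i)}(a_i)=-1\quad\text{and}\quad\varphi_{k(i)}(b_i)=1$$ by starting with intervals whose endpoints lie in $D_{k(i)}$ and enlarging them slightly. For distinct $j,k\leq n$, the function $\varphi_j$ is uniformly continuous near $D_k$. So, if the intervals are short enough, two points of $P$ over $[a_i,b_i]$ with the same coordinate $y_{k(i)}$ are within $\varepsilon$ of each other. Define $r:P\to\I$ by
$$r(t,y)=a_i+\frac{1+y_{k(i)}}{2}(b_i-a_i)\quad\text{if }t\in[a_i,b_i],$$
and by $r(t,y)=t$ elsewhere. The two formulas agree over $a_i$ and $b_i$, so $r$ is continuous. It is onto, and its fibers have diameter at most $\varepsilon$.

We may thus write $P=\varprojlim(\I,f_n)$. For each $n$, choose embeddings $\iota_s:\I\to\I$, $s\in2^n$, with pairwise disjoint ranges. By the Tietze Extension Theorem, there are continuous maps $g_n:\I\to\I$ with $$g_n\circ\iota_{s^\frown j}=\iota_s\circ f_n\qquad\text{for all }s\in2^n\text{ and }j<2.$$ Then $(c,(x_n)_n)\mapsto(\iota_{c|n}(x_n))_n$ is a continuous injection of $2^\N\times P$ into $\varprojlim(\I,g_n)$. The latter is an arc-like continuum, and so it embeds in $\R^2$.
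\end{proof}

For $H\subseteq2^\N\times P$ and $c\in2^\N$, we write $H_c=\{x\in P:(c,x)\in H\}$.

\begin{lemma}\label{coding}
Let $A^k\subseteq2^\N$, $k\in\N$, be $\PI$ sets. There is a $G_\delta$ set $H\subseteq2^\N\times P$ such that, for all $c$,
\begin{enumerate}[(i)]
\item $\gamma(t)\in H_c$ for every $t\notin D$;
\item $H_c\cap p^{-1}(t)$ is zero-dimensional or empty for every $t$;
\item $D_k\subseteq p(H_c)$ if and only if $c\in A^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S_k$ be a $G_\delta$ set representing $A^k$ as in (\ref{normal}). Fix homeomorphisms $d_k:2^\N\to D_k$ and an embedding $\eta:2^\N\to[-1,1]$. Then $$S'_k=\{(c,d_k(u),\eta(v)):(c,u,v)\in S_k\}$$ is a $G_\delta$ subset of $2^\N\times\I\times[-1,1]$. Let
$$H=\bigcap_k\{(c,t,y)\in2^\N\times P: t\notin D_k\text{ or }(c,t,y_k)\in S'_k\}.$$
Each set in this intersection is the union of an open set and a $G_\delta$ set, so $H$ is $G_\delta$. It satisfies (i) by definition. The fiber of $H_c$ over $d_k(u)$ is homeomorphic to $\{v\in2^\N:(c,u,v)\in S_k\}$, which gives (ii) and (iii).
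\end{proof}

\begin{theorem}\label{lower}
For every $\PI$ set $A\subseteq2^\N$, there are a Polish subspace $H\subseteq\R^2$ containing no non-degenerate continuum and a continuous surjection $\pi:H\to2^\N$ such that the non-degenerate components of $H$ are exactly the sets $\pi^{-1}(c)$ with $c\in A$.

If $A$ is $\PI$-complete, then $H$ can be taken so that both $\sim_H$ and the set of connected closed subsets of $H$ are $\PI$-complete.
\end{theorem}
\begin{proof}
Apply Lemma \ref{coding} with $A^k=A$ for all $k$, and let $\pi$ be the projection to $2^\N$. By Proposition \ref{planar}, we may regard $H$ as a Polish subspace of $\R^2$. Every connected subset of $H$ lies in a single set $\pi^{-1}(c)=\{c\}\times H_c$.

If $c\in A$, then $p(H_c)=\I$, and $H_c$ is connected by Proposition \ref{connected}. If $c\notin A$, then $p(H_c)$ omits a point of each $D_k$, so it contains no non-degenerate interval. In this case, a non-empty connected subset of $H_c$ lies over a single point, and it is a singleton by (ii).

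Suppose that $K\subseteq H_c$ is a non-degenerate continuum. By (ii), $p(K)$ is a non-degenerate interval, so its interior contains a point $t\in D$. The set $K$ is closed in $P$ and contains $\gamma(s)$ for all $s\in p(K)\setminus D$. By the last observation, it contains the whole arc $p^{-1}(t)$. This contradicts (ii).

The continuous map $c\mapsto\big((c,\gamma(0)),(c,\gamma(1))\big)$ reduces $A$ to $\sim_H$, which is $\PI$ by Theorem \ref{upper}. Next, $H_c$ is dense in $P$, so $\pi^{-1}(c)$ meets an open subset of $2^\N\times P$ exactly when $\{c\}\times P$ does. This is an open condition on $c$. Hence $c\mapsto\pi^{-1}(c)$ is a Borel reduction of $A$ to the set of connected closed subsets of $H$. That set is $\PI$, because it is a coanalytic condition that two given open sets split a given closed set.
\end{proof}

For example, the non-constructible points of $2^\N$ form a $\PI$ set $A$. The corresponding planar $G_\delta$ set has a non-degenerate component if and only if there is a non-constructible real.

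\section{The Plane and Three-Space}

We now compare connectedness relations under Borel reducibility. A classical construction, which goes back to Hurewicz \cite{hurewicz}, shows that nothing new appears beyond dimension three.

\begin{proposition}\label{space}
For every Polish space $X$, there is a Polish subspace $Y\subseteq\R^3$ such that $\sim_X$ and $\sim_Y$ are Borel bireducible.
\end{proposition}
\begin{proof}
Regard $X$ as a $G_\delta$ subset of $\I^\N$. Let $K$ be a Cantor set on the curve $\{(t,t^2,t^3):t\in\R\}$ and let $\psi:K\to\I^\N$ be a continuous surjection. Let $Z$ be the union of the segments $[a,b]$ with $a,b\in K$ and $\psi(a)=\psi(b)$. Any four distinct points of $K$ are affinely independent, so two different segments can meet only in a common endpoint. Hence $\psi$ extends to a map $q:Z\to\I^\N$ that is constant on each segment. Its graph is compact, so $Z$ is compact and $q$ is continuous. Its fibers are connected.

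Preimages of connected sets under a closed continuous surjection with connected fibers are connected. So, for the $G_\delta$ set $Y=q^{-1}(X)$, the map $q|_Y$ reduces $\sim_Y$ to $\sim_X$. Sending $x\in X$ to the first point of $\psi^{-1}(x)$ along the curve gives a Borel reduction in the other direction.
\end{proof}

Let $G$ be a finite graph with vertex set $V$, and let $\mathcal A=(A_e)_e$ assign a $\PI$ subset of $2^\N$ to each edge. Let $G_c$ be the graph on $V$ formed by the edges $e$ with $c\in A_e$. We define an equivalence relation $E_{G,\mathcal A}$ on $2^\N\times V$ by
$$(c,v)\,E_{G,\mathcal A}\,(c',v')\text{ iff }c=c'\text{ and }v,v'\text{ are in the same component of }G_c.$$
The next lemma is an analogue of Moore's triod theorem. That theorem does not apply directly, since no graph $G_c$ below has more than one edge.

\begin{lemma}\label{triod}
Let $G$ be the tree with a central vertex $0$ and leaves $1,2,3$. There is $\mathcal A$ such that $E_{G,\mathcal A}$ is not Borel reducible to $\sim_H$ for any $H\subseteq\R^2$.
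\end{lemma}
\begin{proof}
Take $A_1,A_2,A_3$ from Lemma \ref{three}. We identify the parameter space with $2^\N\times2^\N$ and assign $A_e\times2^\N$ to the edge $\{0,e\}$. The non-trivial classes are then the pairs $\{(c,u,0),(c,u,e)\}$ with $c\in A_e$. Assume that $f$ is a Borel reduction to $\sim_H$, and put $$g(c,u)=(f(c,u,k))_{k\leq3}\in(\R^2)^4.$$ Let $Q(c,u)$ be the component of $H$ containing $f(c,u,0)$. Distinct pairs $(c,u)$ give distinct components. As components are closed in $H$, a point of $H$ has positive distance from each component not containing it.

For $e\in\{1,2,3\}$ and $n,m\geq1$, call a triple $y=(y^1,y^2,y^3)$ of elements of $(\R^2)^4$ $(e,n,m)$-\textit{good} if there are $c\in A_e$ and distinct $u_1,u_2,u_3$ such that, for each $a$, we have $y^a=g(c,u_a)$ and
\begin{align}
\dist(y^a_k,Q(c,u_a))&>1/n\quad\text{for }k\in\{1,2,3\}\setminus\{e\},\label{leaves}\\
\dist(y^b_0,Q(c,u_a))&>1/m\quad\text{for }b\neq a.\label{centers}
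\end{align}
Let $Y_{e,n}$ be the union over $m$ of the closures of the sets of $(e,n,m)$-good triples. It is an $F_\sigma$ set, and it increases with $n$.

\textit{Claim.} No $y\in Y_{1,n}\cap Y_{2,n}\cap Y_{3,n}$ satisfies $|y^a_k-y^1_k|<\frac1{10n}$ for all $a$ and all $k\leq 3$.

Suppose that $y$ does. Choose $m\geq n$ such that $y$ is a limit of $(e,n,m)$-good triples for each $e$. For $c\in A_e$, the set $Q(c,u)$ contains $f(c,u,0)$ and $f(c,u,e)$. So (\ref{leaves}), used for all three values of $e$, shows that the four points $y^1_k$ are at least $1/n$ apart. Likewise, (\ref{centers}) shows that the three points $y^a_0$ are at least $1/m$ apart.

For $a,k\in\{1,2,3\}$, let $\Gamma_a$ be the closed disk of radius $\frac1{4m}$ about $y^a_0$, and let $\Delta_k$ be the closed disk of radius $\frac1{4n}$ about $y^1_k$. These six disks are pairwise disjoint. For each $e$, take an $(e,n,m)$-good triple $z$ so close to $y$ that $z^a_0\in\Gamma_a$ and $z^a_k\in\Delta_k$ for all $a,k\in\{1,2,3\}$. Let $Q_{a,e}$, $a=1,2,3$, be the components that witness its goodness. Then $Q_{a,e}$ meets $\Gamma_a$ and $\Delta_e$, and it misses the other four disks by (\ref{leaves}) and (\ref{centers}). The nine components are distinct, because the sets $A_e$ are disjoint.

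Let $O_{a,e}$ consist of the points outside those four disks that are strictly closer to $Q_{a,e}$ than to each of the other eight components. These nine sets are open and pairwise disjoint, and $Q_{a,e}\subseteq O_{a,e}$. Since $Q_{a,e}$ is connected, $O_{a,e}$ contains a polygonal arc from $\Gamma_a$ to $\Delta_e$. After shortening it, we may assume that it meets these disks only at its endpoints. Joining the endpoints radially to the centers gives an embedding of $K_{3,3}$ in the plane. This contradiction proves the claim.

Let $\mu$ be the usual product measure on $2^\N$. Let $B_e$ be the set of all $c$ for which there are $n$ and a compact set $K\subseteq2^\N$ with $\mu(K)>2/3$ such that
\begin{equation}\label{ae}
(g(c,u_1),g(c,u_2),g(c,u_3))\in Y_{e,n}
\end{equation}
for almost all $(u_1,u_2,u_3)\in K^3$. The condition on $(c,n,K)$ is Borel \cite[Theorem 17.25]{kechris}, so $B_e$ is analytic.

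We check that $A_e\subseteq B_e$. Fix $c\in A_e$. Let $L_n$ be the set of $u$ such that $f(c,u,k)$ has distance greater than $1/n$ from $Q(c,u)$ for both $k\in\{1,2,3\}\setminus\{e\}$. These sets increase to $2^\N$, so some $L_n$ has outer measure greater than $2/3$. Every triple of distinct points of $L_n$ satisfies (\ref{ae}), since (\ref{centers}) holds for large $m$.

Let $L\supseteq L_n$ be a Borel set of least possible measure. Every Borel set containing $L_n$ contains almost all of $L$. Applying this in each coordinate in turn, we see by Fubini's Theorem that every Borel set containing $L_n^3$ contains almost all of $L^3$. The triples with a repeated entry form a null set, so (\ref{ae}) holds almost everywhere on $L^3$. A sufficiently large compact subset of $L$ now shows that $c\in B_e$.

By Lemma \ref{three}, there is $c\in B_1\cap B_2\cap B_3$. The three witnessing compact sets intersect in a set $K$ of positive measure, and we may use the same $n$ for all of them. Choose a Borel set $K'\subseteq K$ of positive measure whose image under each map $u\mapsto f(c,u,k)$ has diameter less than $\frac1{10n}$. Almost every triple from $K'$ satisfies (\ref{ae}) for all $e$, contrary to the claim.
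\end{proof}

\begin{theorem}\label{trees}
Every relation $E_{G,\mathcal A}$ is Borel reducible to the connectedness relation of a Polish subspace of $\R^3$. For a finite tree $G$, the following are equivalent.
\begin{enumerate}[(a)]
\item Every vertex of $G$ has degree at most $2$.
\item For every $\mathcal A$, there is a Polish $H\subseteq\R^2$ with $E_{G,\mathcal A}\leq_B{\sim_H}$.
\item For every $\mathcal A$, there is a set $H\subseteq\R^2$ with $E_{G,\mathcal A}\leq_B{\sim_H}$.
\end{enumerate}
In particular, there is a Polish subspace $X\subseteq\R^3$ such that $\sim_X$ is not Borel reducible to $\sim_H$ for any $H\subseteq\R^2$.
\end{theorem}
\begin{proof}
Form a compact metrizable space $P_G$ by replacing each edge $e$ of $G$ with a copy $P_e$ of $P$, attached at $\gamma(0)$ and $\gamma(1)$. Let $H^e\subseteq2^\N\times P_e$ be given by Lemma \ref{coding} with $A^k=A_e$ for all $k$. The union $X$ of $2^\N\times V$ and these finitely many sets is a $G_\delta$ subset of $2^\N\times P_G$.

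By Proposition \ref{connected}, vertices in the same component of $G_c$ are in the same component of the section $X_c$. Conversely, the copies of $p$ map $X_c$ continuously into the geometric realization of $G$, and the image omits an interior point of every edge outside $G_c$. So vertices in different components of $G_c$ are in different components of $X_c$. Thus the inclusion of $2^\N\times V$ reduces $E_{G,\mathcal A}$ to $\sim_X$, and the first statement follows from Proposition \ref{space}.

Suppose that (a) holds. If $G$ is a single vertex, then a Cantor set serves as $H$. Otherwise, $G$ is a path with vertices $0,\dots,m$ and edges $e_i=\{i-1,i\}$. Let $J_i=[\frac{i-1}m,\frac im]$. Apply Lemma \ref{coding} with $A^k=A_{e_i}$ if $D_k\subseteq J_i$, and with $A^k=2^\N$ if $D_k$ lies in no $J_i$. Then $J_i\subseteq p(H_c)$ exactly when $c\in A_{e_i}$. By Proposition \ref{connected}, the map $(c,i)\mapsto(c,\gamma(i/m))$ reduces $E_{G,\mathcal A}$ to $\sim_H$. Since $H$ is planar by Proposition \ref{planar}, (b) holds.

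Clearly (b) implies (c). If (a) fails, assign the sets from Lemma \ref{triod} to three edges at one vertex and the empty set to all other edges. Then (c) fails. The last statement follows from the first one and Lemma \ref{triod}.
\end{proof}

We do not know whether there is a largest relation, with respect to $\leq_B$, among the connectedness relations of Polish subspaces of the plane.

\begin{thebibliography}{DSR24}

\bibitem[Bec98]{becker} H. Becker, \emph{The number of path-components of a compact subset of $\R^n$}, Logic Colloquium '95 (Haifa), Lecture Notes Logic, vol. 11, Springer, 1998, 1--16.

\bibitem[Bin51]{bing} R. H. Bing, \emph{Snake-like continua}, Duke Math. J. \textbf{18} (1951), 653--663.

\bibitem[DSR20]{dsr20} G. Debs and J. Saint Raymond, \emph{The descriptive complexity of connectedness in Polish spaces}, Fund. Math. \textbf{249} (2020), 261--286.

\bibitem[DSR24]{dsr24} G. Debs and J. Saint Raymond, \emph{On the arc-wise connection relation in the plane}, Topology Appl. \textbf{353} (2024), Paper No. 108975.

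\bibitem[DSR]{dsrarc} G. Debs and J. Saint Raymond, \emph{The descriptive complexity of the set of arc-connected compact subsets of the plane}, Fund. Math., published online.

\bibitem[HKL90]{hkl} L. A. Harrington, A. S. Kechris and A. Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. \textbf{3} (1990), 903--928.

\bibitem[HUV26]{huv} M. Hevessy, Y. Uyar and B. Vejnar, \emph{The complexity of connectedness relations on Polish spaces}, arXiv:2601.00601.

\bibitem[Hur30]{hurewicz} W. Hurewicz, \emph{\"Uber oberhalb-stetige Zerlegungen von Punktmengen in Kontinua}, Fund. Math. \textbf{15} (1930), 57--60.

\bibitem[Jec03]{jech} T. Jech, \emph{Set theory}, third millennium ed., Springer, 2003.

\bibitem[Kec95]{kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, 1995.

\bibitem[KS22]{ks} K. Kuratowski and W. Sierpi\'nski, \emph{Les fonctions de classe 1 et les ensembles connexes punctiformes}, Fund. Math. \textbf{3} (1922), 303--313.

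\bibitem[MS70]{ms} D. A. Martin and R. M. Solovay, \emph{Internal Cohen extensions}, Ann. Math. Logic \textbf{2} (1970), 143--178.

\bibitem[Nad92]{nadler} S. B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem[Rob30]{roberts} J. H. Roberts, \emph{Concerning atriodic continua}, Monatsh. Math. Phys. \textbf{37} (1930), 223--230.

\bibitem[Ste84]{stern} J. Stern, \emph{On Lusin's restricted continuum problem}, Ann. of Math. (2) \textbf{120} (1984), 7--37.

\bibitem[Uya25]{uyar} Y. Uyar, \emph{The complexity of arc-connectedness relation in the plane}, arXiv:2509.24596.

\end{thebibliography}
\end{document}
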